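# The BBP transition for partial least squares: optimal universality and fluctuation laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mergny and Zdeborová found the limits of the top singular values of a spiked cross-covariance matrix with Gaussian noise and finitely many bounded spikes. We extend their theorem to arbitrary signals of rank $o(n)$ and any strength, under a tail condition on the noise that is necessary and sufficient. For signals of bounded rank and norm we also determine the fluctuations. They are Tracy–Widom below the threshold, governed by a matrix Airy–Green function in the critical window, and Gaussian with an explicit variance above the threshold.

## 1. Results

### Model

Let $X\in\mathbb R^{n\times p}$ and $Y\in\mathbb R^{n\times q}$ be independent. The entries of $\sqrt pX$ and $\sqrt qY$ are i.i.d. copies of fixed variables $\mathsf x$ and $\mathsf y$ with mean $0$ and variance $1$. The ratios $a=n/p$ and $b=n/q$ converge to positive limits. All constants below are computed from the finite-$n$ ratios. We use two hypotheses:

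- **(T)** $s^4\,\mathbb P(|\mathsf x|>s)\to0$ and $s^4\,\mathbb P(|\mathsf y|>s)\to0$ as $s\to\infty$. Finite fourth moments suffice.
- **(M)** All moments of $\mathsf x$ and $\mathsf y$ are finite.

For deterministic signals $A,B$, put
$$S=X^TY,\qquad \tilde S=(X+A)^T(Y+B).$$
Signals independent of the noise are covered by conditioning. Let $\lambda_j$ and $\tilde\lambda_j$ be the eigenvalues of $S^TS$ and $\tilde S^T\tilde S$ in decreasing order. Let $\tilde v_j$ be the right singular vectors of $\tilde S$.

Write $A=UA_0V_x^T$ and $B=UB_0V_y^T$, where $U,V_x,V_y$ each have $d$ orthonormal columns. Set
$$\Sigma_x=I+AA^T,\qquad \Sigma_y=I+BB^T,\qquad \Theta=\Sigma_x^{1/2}\Sigma_y\Sigma_x^{1/2}-I .$$
The *effective spikes* $\theta_1\ge\theta_2\ge\dots\ge0$ are the eigenvalues of $\Theta$. Let $e_j,f_j$ be the corresponding left and right singular vectors of $\Sigma_x^{1/2}\Sigma_y^{1/2}$. Define
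$$\phi(r)=\frac{(1+r)(1+ar)(1+br)}r,\qquad Q(r)=-r^2\phi'(r)=1-(a+b+ab)r^2-2abr^3 .$$
Let $\tau$ be the positive root of $Q$, and put
$$E=\phi(\tau),\qquad \Lambda(\theta)=\phi\big(\min(1/\theta,\tau)\big).$$

### Previous work

Mergny and Zdeborová [MZ, Theorems 2.1–2.2] prove $\tilde\lambda_j-\Lambda(\theta_j)\to0$ and compute the overlaps. They assume Gaussian noise, fixed rank, fixed strengths and diagonal alignment. For one pair of their spikes, $\det(I-r\Theta)$ is their polynomial $R(r)$.

Léger and Chatelain [LC] allow more general alignment and view-specific components, still with Gaussian noise and bounded rank and norm. Both papers leave universality open, and their results are first-order limits. A missing-data variant is studied in [G+]. The papers [Li, DHL] reach better detection thresholds using statistics other than $\tilde S$.

Critical fluctuations have been studied for spiked Wigner, Wishart and Jacobi models [BBP, BV, BGS, BWZ, LS]. Bykhovskaya, Gorin and Sodin [BGS] introduced the Airy–Green function and predicted that it governs a much wider class of models. I know of no earlier fluctuation theorem for the spiked matrix $\tilde S$.

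### New results

**Theorem 1 (first order, optimal hypotheses).** Assume (T) and $d=o(n)$.

**(a)** With no further assumption on $A$ and $B$, for every $k_n=o(n)$,
$$\max_{j\le k_n}\Big|\frac{\tilde\lambda_j}{\Lambda(\theta_j)}-1\Big|\to0\quad\text{in probability}.$$
Under (M) the convergence is almost sure.

**(b)** Let $\|A\|,\|B\|$ be bounded, let $j=o(n)$, and let $v$ be a deterministic unit vector. If $\theta_j$ exceeds $1/\tau$ and stays a fixed distance from $1/\tau$ and from the other $\theta_i$, then with $r=1/\theta_j$,
$$\langle\tilde v_j,v\rangle^2=\frac{rQ(r)}{(1+r)(1+ar)}\langle e_j,\Sigma_x^{1/2}Bv\rangle^2+o_P(1).$$
If $\limsup\tau\theta_j\le1$, then $\langle\tilde v_j,v\rangle=o_P(1)$. Left singular vectors follow by symmetry.

**(c)** Both hypotheses are sharp. If (T) fails, then (a) fails for $A=B=0$. For every small $\epsilon>0$, (a) fails for Gaussian noise and some signal of rank $\lfloor\epsilon n\rfloor$.

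For the fluctuations, set
$$\kappa=\tfrac12\phi''(\tau)=\tau^{-3}+ab,\qquad \delta=\Big(\frac E{\kappa n}\Big)^{1/3},\qquad \ell=\kappa\delta^2,$$
so that $n\ell\delta=E$.

Let $\mathfrak a_1>\mathfrak a_2>\cdots$ be the Airy$_1$ point process. Its top point has the GOE Tracy–Widom law, and $\mathfrak a_j\sim-(3\pi j/2)^{2/3}$ almost surely. With independent $\xi_j\sim N(0,I_k)$, define
$$\mathfrak s(\zeta)=\lim_{\eta\to\infty}\Big[\sum_j\Big(\frac1{\zeta-\mathfrak a_j}-\frac1{i\eta-\mathfrak a_j}\Big)-\sqrt{i\eta}\Big],\qquad 
\mathcal A_k(\zeta)=\mathfrak s(\zeta)I_k+\sum_j\frac{\xi_j\xi_j^T-I_k}{\zeta-\mathfrak a_j}.\tag{1}$$
The limit exists in probability by Lemma 4. The last series converges almost surely because $\sum_j(1+\mathfrak a_j^2)^{-1}<\infty$. The meromorphic function $\mathcal A_k$ is a matrix version of the Airy–Green function.

Write $n_\pm$ for the numbers of positive and negative eigenvalues of a symmetric matrix.

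**Theorem 2 (subcritical and critical fluctuations).** Assume (M), with $d,\|A\|,\|B\|$ bounded. Suppose that each
$$\vartheta_j^{(n)}=\tau^2(\theta_j-1/\tau)/\delta$$
converges in $[-\infty,\infty]$. Let $k_+$ of the limits be $+\infty$, and let $\vartheta\in\mathbb R^k$ list the finite ones. Then, in finite-dimensional distributions,
$$\Big(\frac{\tilde\lambda_{k_++j}-E}{\ell}\Big)_{j\ge1}\Rightarrow(\mathfrak b_j)_{j\ge1},$$
where the decreasing sequence $(\mathfrak b_j)$ is defined by
$$\#\{j:\mathfrak b_j>x\}=\#\{j:\mathfrak a_j>x\}+n_+\big(\mathcal A_k(x)+\operatorname{diag}\vartheta\big)\quad\text{for a.e. }x.\tag2$$
In particular, if $k=0$ the limit is the Airy$_1$ process.

**Theorem 3 (outlier fluctuations).** Assume (M), with $d,\|A\|,\|B\|$ bounded, and let $\theta_j$ be a separated supercritical spike as in Theorem 1(b). Suppose one of the following holds:

- the noise is Gaussian;
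- $\mathbb E\mathsf x^3=\mathbb E\mathsf y^3=0$, and the entries of $U,V_x,V_y$ are $O(n^{-c})$ for some $c>0$.

Put $r=1/\theta_j$, $\chi_x=1-\langle e_j,\Sigma_x^{-1}e_j\rangle$ and $\chi_y=1-\langle f_j,\Sigma_y^{-1}f_j\rangle$. Then $\sqrt{n/\mathcal V}\,(\tilde\lambda_j-\phi(r))\Rightarrow N(0,1)$, where
$$\mathcal V=2(1+\theta_j)^2Q(r)\big[a+b+2abr-Q(r)(a\chi_x^2+b\chi_y^2)\big].$$

## 2. An isotropic law for the linearization

We write $Z\prec z$, or $Z=O_\prec(z)$, if $\mathbb P(|Z|>n^\epsilon z)\le n^{-D}$ for all $\epsilon,D>0$ and large $n$. "Whp" means with probability tending to one. We use three known results.

**Fact A** (Knowles–Yin [KY, §3, including Corollary 3.19]). Assume (M). Let $T\ge0$ be a deterministic $n\times n$ matrix with $\|T\|\le1/c$ and $\operatorname{Tr}T\ge cn$. The function
$$f_T(\omega)=\omega+\omega q^{-1}\operatorname{Tr}T(\omega-T)^{-1}$$
is convex on $(\|T\|,\infty)$. Let $\omega_T$ be its minimizer and $E_T$ its minimum, and suppose $\omega_T\ge\|T\|+c$.

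1. The top eigenvalue of $Y^TTY$ is $E_T+O_\prec(n^{-2/3})$. The top eigenvalues, centered at $E_T$ and divided by $(\omega_T^4f_T''(\omega_T)/2)^{1/3}q^{-2/3}$, converge to Airy$_1$.
2. Let $R(z)=(z-Y^TTY)^{-1}$. For bounded deterministic $w,\xi$,
$$\langle w+Y^T\xi,R(z)(w+Y^T\xi)\rangle=|w|^2/\omega+\langle\xi,(\omega-T)^{-1}\xi\rangle+O_\prec(\sigma)$$
in each of the following cases.
   - The point $n^{2/3}(z-E_T)$ lies in a compact subset of $\mathbb C_+$. Here $\omega=\omega_T$ and $\sigma=n^{-1/3}$.
   - The point $z\ge E_T+c$ is real and bounded. Here $\omega>\omega_T$ solves $f_T(\omega)=z$, and $\sigma=n^{-1/2}$. In this case also $q^{-1}\operatorname{Tr}R=1/\omega+O_\prec(1/n)$.

The estimates are uniform over entry laws with uniformly bounded moments.

In the notation of [KY], $m=-1/\omega$. Our gap condition gives their edge regularity: $f_T$ is analytic in a fixed disc about $\omega_T$ and $f_T''(\omega_T)\asymp1$, so a fixed neighbourhood of $E_T$ contains only this square-root edge. The bounds at a real point $x$ follow from their bounds outside the spectrum. To see this, apply the maximum principle on $|z-x|=c/2$ to the error multiplied by $(z-x)^2-c^2/4$.

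**Fact B** (a case of the spectrum universality theorem of Brailovskaya–van Handel [BvH, §2.2]). Consider a symmetric matrix of size $O(n)$ with arbitrary mean and independent entries on and above the diagonal. Suppose the entries have variances $O(1/n)$ and deviate from their means by $O(n^{-1/10})$. Then its spectrum is within Hausdorff distance $O_\prec(n^{-1/30})$ of that of the Gaussian matrix with the same means and variances.

**Fact C** ([Si]; [MZ, Proposition 2.1]). The empirical distribution of the $\lambda_j$ converges almost surely to a law with right endpoint $\lim E$.

On $\mathbb R^p\oplus\mathbb R^q\oplus\mathbb R^n\oplus\mathbb R^n$, define
$$H(z)=\begin{pmatrix}I&0&-X^T&0\\0&zI&0&-Y^T\\-X&0&0&I\\0&-Y&I&0\end{pmatrix},\qquad G(z)=H(z)^{-1}.$$
From now on $T=XX^T$, so $R(z)=(z-S^TS)^{-1}$. Block elimination gives, for real $w=(w_1,\dots,w_4)$,
$$\langle w,Gw\rangle=|w_1+X^Tw_4|^2+2\langle w_3,w_4\rangle+\langle w_2+Y^T\xi,R(w_2+Y^T\xi)\rangle,\tag3$$
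where $\xi=w_3+Xw_1+Tw_4$.

Put $h_1=1+ar$ and $h_2=(1+br)/\phi(r)$, so that $h_1h_2=r/(1+r)$. Define the block-scalar matrix
$$M(r)=h_1\oplus h_2\oplus M_0,\qquad M_0=\begin{pmatrix}-h_1&1\\1&-h_2\end{pmatrix}^{-1}=(1+r)\begin{pmatrix}h_2&1\\1&h_1\end{pmatrix}.$$
For $x>E$, let $r(x)\in(0,\tau)$ solve $\phi(r)=x$. Finally let
$$t(z)=\frac1n\sum_j\frac{\lambda_j}{z-\lambda_j},\qquad\text{so that}\qquad \frac1q\operatorname{Tr}R=\frac{1+bt}z .$$

**Lemma 1.** Assume (M). Then $\lambda_1-E\prec n^{-2/3}$ and $((\lambda_j-E)/\ell)_j\Rightarrow(\mathfrak a_j)_j$. For deterministic unit vectors $w,w'$,
$$\langle w,(G(E+\ell\zeta)-M(\tau))w'\rangle\prec\delta,\qquad \langle w,(G(x)-M(r(x)))w'\rangle\prec n^{-1/2},$$
and $t(x)-r(x)\prec1/n$. Here $\zeta$ and $x-E$ range over compact subsets of $\mathbb C_+$ and $(0,\infty)$.

*Proof.* Let $\omega=\omega(r)=1/h_2=(1+r)(1+ar)/r$. Since $Q(a^{-1/2})<0$, we have $\tau<a^{-1/2}$. For $r$ in a compact subset of $(0,a^{-1/2})$, the point $\omega(r)$ stays above the Marchenko–Pastur edge $(1+\sqrt a)^2$.

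Apply Fact A to $X$ with identity population. With $D=(\omega-T)^{-1}$, it gives
$$D\approx(1+r)h_2,\qquad DX\approx0,\qquad X^TDX\approx ar\tag4$$
as bilinear forms on deterministic unit vectors, with errors $O_\prec(n^{-1/2})$. It also gives $n^{-1}\operatorname{Tr}TD=r+O_\prec(1/n)$. Hence
$$f_T(\omega(r))=\phi(r)+O_\prec(1/n)$$
uniformly in such $r$.

It follows that $E_T-E\prec1/n$ and $\omega_T-\omega(\tau)\prec n^{-1/2}$, and that the gap condition holds. The solution of $f_T(\omega)=x$ is $\omega(r(x))+O_\prec(1/n)$. Since third derivatives are bounded and $h_2'(\tau)=b/E$, we also get $\omega_T^4f_T''(\omega_T)=2\kappa E^2/b^2+o_P(1)$. Fact A, applied conditionally on $X$, now gives the claims about the $\lambda_j$ and $t$.

It also shows that, within the stated errors and with $r=\tau$ or $r=r(x)$, the right side of (3) equals
$$|w_1|^2+|w_2|^2/\omega-\omega|w_4|^2+\langle\xi',D\xi'\rangle,\qquad \xi'=w_3+\omega w_4+Xw_1 .$$
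By (4) this is $\langle w,M(r)w\rangle+O_\prec(n^{-1/2})$. Polarization finishes the proof. ∎

## 3. A counting formula

Let $W=\operatorname{diag}(V_x,V_y,U,U)$ and $g(z)=W^TG(z)W$. We keep the symbols $M,\Sigma_x,\Sigma_y,\Theta$ for their compressions by $W$ or $U$. The linearization of the spiked model is $\tilde H=H-W\Pi W^T$, where
$$M^{-1}-\Pi=\begin{pmatrix}h_1^{-1}&0&-A_0^T&0\\0&h_2^{-1}&0&-B_0^T\\-A_0&0&-h_1&I\\0&-B_0&I&-h_2\end{pmatrix}.$$
Define
$$Z=h_2^{-1/2}\begin{pmatrix}A_0^T\Sigma_x^{-1/2}\\h_2B_0^T\Sigma_x^{1/2}\\h_1^{-1}\Sigma_x^{-1/2}\\\Sigma_x^{1/2}\end{pmatrix},\qquad K=M^{-1}Z.$$
Direct multiplication gives
$$(M^{-1}-\Pi)Z=\big(0;\,0;\,0;\,h_2^{1/2}\Sigma_x^{-1/2}(r^{-1}-\Theta)\big),\qquad Z^T(M^{-1}-\Pi)Z=r^{-1}-\Theta.\tag5$$
Differentiating the second identity in $r$ and using the first, we obtain
$$\langle Ke,M'(r)Ke'\rangle=r^{-2}\langle e,e'\rangle\qquad\text{for }e,e'\in\ker(\Theta-r^{-1}).\tag6$$

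Let $N(x)=\#\{j:\lambda_j>x\}$ and $\tilde N(x)=\#\{j:\tilde\lambda_j>x\}$.

**Lemma 2.** Let $r$ lie in a compact subset of $(0,\infty)$. Let $x$ be real and different from all $\lambda_j$. If $\epsilon=\|g(x)-M(r)\|$ is small enough, then
$$\tilde N(x)-N(x)=n_-(g^{-1}-\Pi)-d.\tag7$$
If also $\|A\|,\|B\|$ are bounded, then
$$\tilde N(x)-N(x)=n_+\big(\Theta-r^{-1}+K^T(g-M)K+O(\epsilon^2)\big).\tag8$$

*Proof.* Inertia is additive under Schur complements. Eliminating blocks 3 and 4, then block 1, gives $n_-(H(x))=n+N(x)$. The same holds for $\tilde H$ and $\tilde N$.

The Schur complements of $H$ and $\tilde H$ onto the range of $W$ are $g^{-1}$ and $g^{-1}-\Pi$, and the eliminated block is the same. Since $n_-(g)=n_-(M)=d$, we get (7).

For (8), take as a basis the coordinate vectors of the first three blocks together with the columns of $Z$. By (5), the form $M^{-1}-\Pi$ becomes $F\oplus(r^{-1}-\Theta)$. Here $F$ is its upper $3d\times3d$ corner, which has bounded inverse and $d$ negative eigenvalues. Now add
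$$g^{-1}-M^{-1}=-M^{-1}(g-M)M^{-1}+O(\epsilon^2)$$
and eliminate that corner. ∎

## 4. Proof of Theorem 1

The main step upgrades Lemma 1 to an operator-norm estimate under (T). Fact B controls only spectra, so we encode the estimate as a statement about inertia.

**Lemma 3.** Assume (T) and $d=o(n)$, and fix $x>\lim E$. Then whp $\|X\|,\|Y\|,\|G(x)\|\le C$ and $N(x)=0$. Moreover $\|g(x)-M(r(x))\|=o_P(1)$.

*Proof. Gaussian noise.* The first claims follow from Lemma 1 and (3). The law of $G$ is invariant under conjugation by $\operatorname{diag}(O_1,O_2,O_3,O_3)$ with $O_i$ special orthogonal.

The average $\bar G$ of $G$ over this group replaces the diagonal blocks and the blocks $(3,4),(4,3)$ by their normalized traces, and all other blocks by $0$. So $\|\bar G-M\|\prec n^{-1/2}$ by Lemma 1.

On the invariant event $\|G\|\le C$, concentration of Haar measure gives $|\langle w,(G-\bar G)w\rangle|\le\epsilon$ outside probability $Ce^{-cn\epsilon^2}$, for each unit $w$. A union bound over a $1/4$-net of size $9^{4d}=e^{o(n)}$ in the range of $W$ finishes this case.

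*Truncation.* By (T), $\mathbb P(|\mathsf x|>n^{2/5})=o(n^{-8/5})$. So the probability that some row or column of $\sqrt pX$ has two entries larger than $n^{2/5}$ in modulus is $O(n^{3-16/5})$. Outside this event, the part of $X$ formed by these entries has norm at most $\max|X_{ij}|$, which is $o_P(1)$ by (T).

Truncating $\mathsf x$ at $n^{2/5}$ changes its mean by $O(n^{-6/5})$ and its variance by $o(1)$. The truncated and standardized matrix has entries $O(n^{-1/10})$, and it has bounded norm whp by Fact B. It therefore differs from $X$ by $o_P(1)$ in norm. The same holds for $Y$. The conclusions are stable under such changes, so we may assume all entries are $O(n^{-1/10})$.

*Transfer of inertia.* Fix a small $\epsilon>0$, let $D_\pm=M\pm\epsilon I_{4d}$, and consider
$$H,\qquad H_\pm=H-WD_\pm^{-1}W^T .$$
For Gaussian noise all three have bounded inverses whp, because
$$H_\pm^{-1}=G+GW(D_\pm-g)^{-1}W^TG.$$

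Interpolate the noise by $\cos s\,(X^G,Y^G)+\sin s\,(X,Y)$ for $0\le s\le\pi/2$, where $(X^G,Y^G)$ is an independent Gaussian pair. For fixed $s$, apply Fact B conditionally on $(X^G,Y^G)$. Unconditionally, the comparison matrices have the law of the Gaussian model. Hence the three interpolated matrices have a spectral gap at $0$ whp, of a size independent of $s$.

The paths are Lipschitz in norm whp, so a finite grid gives a gap for all $s$ simultaneously. Their inertias are therefore constant in $s$. In particular $N(x)=0$ and $\|G\|\le C$ whp.

The two Schur complements of $\begin{pmatrix}H&W\\W^T&D_\pm\end{pmatrix}$ give
$$n_-(D_\pm-g)=n_-(H_\pm)+n_-(D_\pm)-n_-(H).$$
So $n_-(D_+-g)$ and $n_-(D_--g)$ have their Gaussian values, $0$ and $4d$. This implies $\|g-M\|\le\epsilon$. ∎

**Proof of (a).** Fix $x>\lim E$ and a small $\epsilon>0$, and put $r=r(x)$. By Lemma 3, whp $g^{-1}$ lies between the two matrices
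$$M^{-1}\pm\epsilon\operatorname{diag}(h_1^{-1},h_2^{-1},h_1,h_2).$$
Subtract $\Pi$ from these and eliminate blocks 1 and 2. What remains is $\begin{pmatrix}-F_1&I\\I&-F_2\end{pmatrix}$, where
$$F_1=h_1\big[(1\mp\epsilon)I+(1\pm\epsilon)^{-1}A_0A_0^T\big]$$
and $F_2$ is defined likewise with $h_2,B_0$. Its negative index is $d$ plus the number of eigenvalues of $F_1F_2$ above $1$.

We have $(1-\epsilon)h_1\Sigma_x\le F_1\le(1-\epsilon)^{-1}h_1\Sigma_x$, and similarly for $F_2$. The eigenvalues of $F_1F_2$ are monotone in each factor. So (7) gives, whatever the size of the signals,
$$\#\{j\le d:(1-\epsilon)^2(1+\theta_j)>1+r^{-1}\}\le\tilde N(x)\le\#\{j\le d:(1-\epsilon)^{-2}(1+\theta_j)>1+r^{-1}\}.$$
Also $\tilde\lambda_{k_n}\ge\lambda_{k_n+2d}\ge E-o(1)$, by interlacing and Fact C. A finite grid of values of $x$ now proves (a) uniformly over those $j$ with $\theta_j\le m$, for any fixed $m$.

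For large spikes we use the decomposition, also found in [MZ],
$$\tilde S=S_0+P_xP_y^T,\qquad S_0=X^T(I-UU^T)Y,\quad P_x=(X+A)^TU,\quad P_y=(Y+B)^TU.\tag9$$
The last term of (3) is $O(1/x)$, and $M(r(x))=M(0)+O(1/x)$. Letting $n\to\infty$ and then $x\to\infty$ in Lemma 3 gives
$$\|U^TXV_x\|+\|U^TXX^TU-I\|=o_P(1).$$
Since $\|\Sigma_x^{-1/2}A_0\|\le1$, it follows that $P_x^TP_x=\Sigma_x^{1/2}(I+o_P(1))\Sigma_x^{1/2}$. By symmetry the same holds for $y$. Weyl's inequality then yields
$$\tilde\lambda_j^{1/2}=(1+o_P(1))(1+\theta_j)^{1/2}+O(1)$$
whp, uniformly in $j\le d$. As $\Lambda(\theta)=\theta+O(1)$, letting $m\to\infty$ proves (a).

Under (M), truncation removes no entry outside probability $O(n^{-2})$. Every other exceptional event in Lemma 3 also has probability $O(n^{-2})$. Borel–Cantelli gives almost sure convergence.

**Proof of (b).** Enlarge $U,V_x,V_y$ so that $v$ is in the range of $V_y$. The function $r(z)$ continues analytically to a neighbourhood of $(E,\infty)$ and to a disc about $E$ slit along $(-\infty,E]$. There $r(z)-\tau\sim-\sqrt{(z-E)/\kappa}$ as $z\to E$.

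On this domain $g-M(r(\cdot))$ is locally bounded whp, by (3). Apply Vitali's theorem to its bilinear forms in arbitrary unit vectors, along almost surely convergent subsequences. This extends Lemma 3 locally uniformly to the whole domain.

Now $W^T\tilde H^{-1}W=(g^{-1}-\Pi)^{-1}$. Using the basis from Lemma 2, and writing $y=\Sigma_x^{1/2}Bv$, we get
$$\langle v,(z-\tilde S^T\tilde S)^{-1}v\rangle=h_2\big(1+\langle y,(r(z)^{-1}-\Theta)^{-1}y\rangle\big)+o_P(1)$$
wherever $1/r(z)$ stays away from the spectrum of $\Theta$.

For a separated spike, integrate over a small circle about $\phi(1/\theta_j)$. By (a) it encloses only $\tilde\lambda_j$ whp. The identity $\frac{d}{dz}r(z)^{-1}=1/Q(r)$ gives the stated formula.

If $\limsup\tau\theta_j\le1$, then $\tilde\lambda_j-E=o_P(1)$. At $z=E+i\eta$ with $\eta$ small, $|\operatorname{Im}r(z)^{-1}|\ge c\sqrt\eta$. Taking imaginary parts gives $\langle\tilde v_j,v\rangle^2\le C\sqrt\eta+o_P(1)$. Let $\eta\to0$.

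**Proof of (c).** Suppose $\limsup s^4\mathbb P(|\mathsf x|>s)>0$, and fix $m$. Then $np\,\mathbb P(|\mathsf x|>m\sqrt p)$ is bounded below along a subsequence. So, with probability bounded below, $X$ has a column $\xi$ with $|\xi|\ge m$.

Given $X$, the ratio $|Y^T\xi|^2/|\xi|^2$ is an average of $q$ i.i.d. variables of mean one. They are uniformly integrable in $\xi$ and $n$: split $\mathsf y$ into a bounded centered part and a part of small variance. Hence the ratio tends to one in probability. Thus $\lambda_1\ge m^2/2$ with probability not tending to zero, which contradicts (a) for large $m$.

For the rank, take $A=0$ and $B=nUV_y^T$ with $d=\lfloor\epsilon n\rfloor$. Then
$$\tilde\lambda_1/\Lambda(\theta_1)=\|U^TX\|^2+o_P(1)=(1+\sqrt{\epsilon a})^2+o_P(1).\qquad∎$$

## 5. Proof of Theorem 2

Throughout this section $d$ is fixed, $z=E+\ell\zeta$, and $x_j=(\lambda_j-E)/\ell$. Define
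$$u_n(\zeta)=\delta^{-1}(t(z)-\tau),\qquad \gamma_n(\zeta)=\delta^{-1}(g(z)-M(\tau)).$$
We find the limit of $\gamma_n$ for Gaussian noise, transfer it to general noise, and insert it in (8).

### 5.1 Compactness

Both $u_n$ and $\gamma_n$ have the form
$$F_n(\zeta)=C_n+\sum_j\frac{P_j}{\zeta-x_j},$$
with $C_n$ real symmetric and $P_j\ge0$. For $\gamma_n$ this follows from (3). For $u_n$ the residues are $\lambda_j/E$. Any such function satisfies
$$\|F_n(\zeta)-F_n(i)\|\le|\zeta-i|\,\sup_j\frac{|i-x_j|}{|\zeta-x_j|}\,\big|\operatorname{Tr}\operatorname{Im}F_n(i)\big|.$$
Lemma 1 and the theorems of Montel and Skorokhod therefore give the following principle, in the spirit of [AW, BGS].

**(C)** If $F_n(i)$ is tight, every subsequence has a further subsequence and a coupling on which, almost surely, $x_j\to\mathfrak a_j$ for all $j$ and $F_n$ converges locally uniformly on $\mathbb C\setminus\{\mathfrak a_j\}$.

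### 5.2 Gaussian noise

For Gaussian noise, the matrix $\Omega=\operatorname{diag}(X^TU,Y^TU)$ is independent of $S_0$ from (9). The matrix $S_0$ is the null model with $n-d$ samples. Removing $d$ samples changes $a,b,\tau,E$ by $O(1/n)$, which is negligible. A subscript or superscript $0$ refers to $S_0$, and $\mathbb E_0$ denotes expectation given $S_0$.

With $v_j^0$ the eigenvectors of $S_0^TS_0$ and $\psi_j=(S_0v_j^0,v_j^0)$, set
$$G_0=\begin{pmatrix}I&-S_0\\-S_0^T&z\end{pmatrix}^{-1}=\begin{pmatrix}I&0\\0&0\end{pmatrix}+\sum_j\frac{\psi_j\psi_j^T}{z-\lambda_j^0}.\tag{10}$$
Eliminating from $H$ the directions orthogonal to $U$ in blocks 3 and 4 leaves
$$\begin{pmatrix}G_0^{-1}&-\Omega\\-\Omega^T&J\end{pmatrix},\qquad J=\begin{pmatrix}0&I\\I&0\end{pmatrix}.\tag{11}$$

Lemma 1 gives only $u_n\prec1$. The next lemma removes the factor $n^\epsilon$, by a moment argument inspired by [BMP].

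**Lemma 4.** For Gaussian noise, $(u_n,(x_j))\Rightarrow(\mathfrak s,(\mathfrak a_j))$. In particular the limit in (1) exists.

*Proof.* Fix $\zeta=i\eta$ with $\eta\ge1$. Constants $C$ below do not depend on $\eta$. In this proof take $U$ to be the first coordinate vector.

Let $\Gamma=\Omega^TG_0\Omega$, a $2\times2$ matrix, and $\varepsilon=\Gamma-\mathbb E_0\Gamma$. Then
$$\mathbb E_0\Gamma=\operatorname{diag}\big(1+at_0,(1+bt_0)/z\big).$$
By (11), $\Xi=[(J-\Gamma)^{-1}]_{12}$ is the first diagonal entry of the $(3,4)$ block of $G$. By (3), that block has trace $n(1+t)$. The samples are exchangeable, so
$$\mathbb E[\Phi\,(\Xi-1-t)]=0,\qquad\text{where }\Phi=\overline{u_n^2-\zeta}.\tag{12}$$
All variables in (12) have polynomially bounded moments. We may therefore discard the exceptional events of $\prec$ estimates.

Put $\Psi^2=\delta^2|u_0|/\eta+1/n$. Lemma 1 gives $u_0\prec1$. By (10),
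$$\|G_0\|_{HS}^2\le Cn+C\sum_j\frac{\lambda_j^0}{|z-\lambda_j^0|^2}=Cn+\frac{Cn\delta|\operatorname{Im}u_0|}{\ell\eta}\le Cn^2\Psi^2 .$$
Thus $\|\varepsilon\|$ is $O(\Psi)$ in every $L^k(\mathbb E_0)$. In particular $(J-\Gamma)^{-1}$ is close to $M_0(\tau)$. Taking determinants in (11) gives $n(t-t_0)=z\,\partial_z\log\det(J-\Gamma)$. Hence
$$|t-t_0|\le Cn^{-1}\|G_0\Omega\|_{HS}^2,$$
and the right side is $O(\Psi^2)$ in every $L^k(\mathbb E_0)$.

At $\varepsilon=0$, the quantity $\Xi-1-t_0$ equals
$$\frac{t_0(\phi(t_0)-z)}{z-(1+at_0)(1+bt_0)}=c_0\ell\,(u_0^2-\zeta)+O_\prec(\delta^3),\qquad c_0=\frac{\tau(1+\tau)}E.$$
Taylor expansion in $\varepsilon$ therefore gives
$$\Xi-1-t=c_0\ell\,\overline{\Phi_0}+\mathcal L(\varepsilon)+O(\|\varepsilon\|^2+|t-t_0|)+O_\prec(\delta^3),$$
where $\mathcal L$ is linear with bounded coefficients depending only on $S_0$. Also
$$|\Phi-\Phi_0|\le2|u_0||t-t_0|/\delta+O_\prec(\delta^2).$$

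Insert both estimates into (12), use $\mathbb E_0\mathcal L(\varepsilon)=0$, and divide by $\delta^2$. Since $|u_0|^2\le|\Phi_0|+\eta$, we obtain
$$\mathbb E|\Phi_0|^2\le C\,\mathbb E\Big[\frac{|\Phi_0||u_0|}\eta+\frac{|u_0|^{5/2}}{\eta^{3/2}}\Big]+o(1)\le C\big(1+\mathbb E|\Phi_0|^{3/2}\big)+o(1).$$
So $\limsup_n\mathbb E|\Phi|^2\le C$. As $\operatorname{Im}u_n\le0$, we have $|u_n-\sqrt{i\eta}|^2\ge\eta/2$. Therefore
$$\limsup_n\mathbb E\,\big|u_n(i\eta)+\sqrt{i\eta}\,\big|^2\le C/\eta.\tag{13}$$

Now (C) applies. Any limit $u$ is meromorphic with residue $1$ at each $\mathfrak a_j$, and $-u$ maps $\mathbb C_+$ to itself. The Herglotz representation gives
$$u(\zeta)=c_1-c_2\zeta+\sum_j\Big(\frac1{\zeta-\mathfrak a_j}+\frac{\mathfrak a_j}{1+\mathfrak a_j^2}\Big).$$
By (13) and Fatou's lemma, $u(i\eta)+\sqrt{i\eta}\to0$ in probability as $\eta\to\infty$. The series is $o(\eta)$ at $i\eta$, so $c_2=0$. Writing $u(\zeta)=[u(\zeta)-u(i\eta)]+u(i\eta)$ then shows that $u=\mathfrak s$. ∎

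**Lemma 5.** For Gaussian noise, $\gamma_n\Rightarrow L\mathcal A_{4d}L^T$ in finite-dimensional distributions on $\mathbb C_+$. Here $L$ is real and invertible, and $LL^T=\lim M'(\tau)$.

*Proof.* Let $\hat W=[\operatorname{diag}(V_x,V_y),\Omega]$ and $\hat g=\hat W^TG_0\hat W$, partitioned into $2d\times2d$ blocks. Inverting (11) gives
$$g=\begin{pmatrix}\hat g_{11}&0\\0&0\end{pmatrix}+\begin{pmatrix}\hat g_{12}\\I\end{pmatrix}(J-\hat g_{22})^{-1}\begin{pmatrix}\hat g_{21}&I\end{pmatrix}.$$
This map sends $\hat M(r)=\operatorname{diag}(h_1,h_2,h_1,h_2)\otimes I_d$ to $M(r)$. Its differential there is $\Delta\mapsto\mathcal T\Delta\mathcal T$, with $\mathcal T=I\oplus M_0$. In particular $M'=\mathcal T\hat M'\mathcal T$.

Put $D=\hat M'(\tau)=\operatorname{diag}(a,b/E,a,b/E)\otimes I_d$. It suffices to show
$$\delta^{-1}D^{-1/2}(\hat g-\hat M(\tau))D^{-1/2}\Rightarrow\mathcal A_{4d},$$
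since we can then take $L=\lim\mathcal TD^{1/2}$.

By invariance, $V_x$ and $V_y$ may be replaced by independent Haar frames. Realize these by orthonormalizing Gaussian matrices with entry variances $1/p$ and $1/q$. Omitting the orthonormalization multiplies $\hat g$ on both sides by $I+O_P(n^{-1/2})$, which is negligible on the scale $\delta$.

After this change, given $S_0$, the vectors $\hat W^T\psi_j$ are independent and Gaussian. Their covariances are $ED_j/n$, where $D_j$ is $D$ with $a$ replaced by $a\lambda_j^0/E$. Separating the conditional mean in (10) and using $n\ell\delta=E$, we get
$$\delta^{-1}(\hat g-\hat M(\tau))=u_0(\zeta)D+\sum_j\frac{D_j^{1/2}(\xi_j\xi_j^T-I)D_j^{1/2}}{\zeta-x_j^0}+o_P(1).$$

By Lemma 4, the first term and any finite part of the sum converge jointly. The terms with $j>m$ are conditionally centered, with variance at most $C\sum_{j>m}|\zeta-x_j^0|^{-2}$. Eigenvalues below $E/2$ contribute $O(n\ell^2)=o(1)$ to this bound. For the others, use
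$$\sum_j\frac{\lambda_j^0/E}{|\zeta-x_j^0|^2}=-\frac{\operatorname{Im}u_0(\zeta)}{\operatorname{Im}\zeta}\Rightarrow\sum_j|\zeta-\mathfrak a_j|^{-2},$$
jointly with the points. So the tail tends to zero in probability as $n\to\infty$ and then $m\to\infty$. ∎

### 5.3 General noise

**Lemma 6.** Assume (M). Let $\gamma$ be one of the following:

1. the family $\gamma_n(\zeta_1),\dots,\gamma_n(\zeta_m)$, with fixed $\zeta_l\in\mathbb C_+$;
2. the matrix $\sqrt n\,(g(x+i/n)-M(r(x)))$, with $x-E\asymp1$, under the second alternative in Theorem 3.

Let $F$ be a smooth function of the real and imaginary parts of $\gamma$, with bounded derivatives. Then $\mathbb EF(\gamma)$ differs by $o(1)$ from its value for Gaussian noise.

*Proof.* Let $\sigma=\delta$ in case 1 and $\sigma=n^{-1/2}$ in case 2. Interpolate by $\sqrt s\,(X,Y)+\sqrt{1-s}\,(X^G,Y^G)$, as in [LP]. Lemma 1 holds uniformly in $s$.

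A noise entry occupies positions $(\mu,\nu)$ and $(\nu,\mu)$ of $H$. Write $\partial$ for the derivative in that entry. In the cumulant expansion of $\frac d{ds}\mathbb EF$, the second-order terms cancel. For each of $X$ and $Y$, two contributions remain:

- the sum $\sum_{\mu,\nu}\mathbb E\,\partial^3F$, with a coefficient $O(n^{-3/2})$ that vanishes in case 2;
- a remainder bounded by $n^{-2+o(1)}\sum_{\mu,\nu}\mathbb E\sup|\partial^4F|+o(1)$. The supremum is over values of that entry of size at most $n^{-1/2+o(1)}$.

Exceptional events can be discarded, since (3) bounds $\|G\|$ polynomially in $n,\|X\|,\|Y\|$.

Let $\mathbf e_\mu$ be the coordinate vectors, $y_\mu=W^TG\mathbf e_\mu$, and $\rho_\mu=\sigma+|W^TM\mathbf e_\mu|$. By Lemma 1,
$$|y_\mu|\prec\rho_\mu,\qquad G_{\mu\nu}\prec\sigma,\qquad G_{\mu\mu}-M_{\mu\mu}\prec\sigma.$$
We have $\partial^kG=k!\,G(\Delta G)^k$ with $\Delta=\mathbf e_\mu\mathbf e_\nu^T+\mathbf e_\nu\mathbf e_\mu^T$. Hence
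$$\partial\gamma\prec\sigma^{-1}\rho_\mu\rho_\nu,\qquad \partial^k\gamma\prec\sigma^{-1}(\rho_\mu^2+\rho_\nu^2)\quad(k\ge2),$$
$$\partial^3\gamma=6\sigma^{-1}M_{\mu\mu}M_{\nu\nu}(y_\mu y_\nu^T+y_\nu y_\mu^T)+O_\prec(\rho_\mu^2+\rho_\nu^2).$$
By the resolvent identity, the first line also holds under the supremum.

The sum of $y_\mu$ over one block is $O_\prec(\sqrt n)$, by Lemma 1 applied to the all-ones vector of that block. Since $M_{\mu\mu}$ is constant on blocks, the leading part of $\partial^3\gamma$ sums to $O_\prec(n/\sigma)$.

Put $\pi_k=\sum_\mu\rho_\mu^k$. By the chain rule, up to factors $n^{o(1)}$, the two contributions are at most
$$n^{-3/2}\big(\sigma^{-3}\pi_3^2+\sigma^{-2}\pi_3\pi_1+n\pi_2+n/\sigma\big)$$
and
$$n^{-2}\big(\sigma^{-4}\pi_4^2+\sigma^{-3}\pi_4\pi_2+\sigma^{-2}n\pi_4+\sigma^{-1}n\pi_2\big).$$
In case 1, $\pi_1\lesssim n^{2/3}$, $\pi_2\lesssim n^{1/3}$ and $\pi_3,\pi_4\lesssim1$. The bounds are then $O(n^{-1/6})$ and $O(n^{-1/3})$. In case 2 only the second bound matters. There $\pi_2\lesssim1$ and $\pi_4\lesssim n^{-c'}$ for some $c'>0$, so it is polynomially small. ∎

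### 5.4 Conclusion

Choose $U$ so that $\Theta$ is diagonal. Pass to a subsequence along which $A_0$ and $B_0$ converge. By Lemmas 5 and 6 and (C), we may assume that almost surely $x_j\to\mathfrak a_j$ and $\gamma_n\to L\mathcal AL^T$ off $\{\mathfrak a_j\}$, where $\mathcal A$ has the law of $\mathcal A_{4d}$.

We first identify the joint law. The poles $\mathfrak a_j'$ of $\mathcal A$ form an Airy$_1$ process contained in $\{\mathfrak a_j\}$. So $\mathfrak a_j'\le\mathfrak a_j$, and the two have the same law. Hence $\mathfrak a_j'=\mathfrak a_j$ almost surely.

For real $x\notin\{\mathfrak a_j\}$, formula (8) with $r=\tau$ gives
$$\tilde N(E+\ell x)-N(E+\ell x)=n_+\big(\operatorname{diag}(\vartheta_j^{(n)})+\tau^2K^T\gamma_n(x)K+o(1)\big).$$
Eliminate the coordinates with $|\vartheta_j^{(n)}|\to\infty$. They contribute $k_+$ to the index and change the remaining block by $o(1)$.

That block converges to $\operatorname{diag}\vartheta+O^T\mathcal A(x)O$, where $O$ consists of the $k$ critical columns of $\lim\tau L^TK$. By (6), $O^TO=I_k$. So $O^T\mathcal AO$ has the law of $\mathcal A_k$, jointly with the poles.

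The determinant of the limiting block is not identically zero, because its imaginary part is negative definite at $i$. Therefore $\tilde N(E+\ell x)-k_+$ converges to the right side of (2) for all but countably many $x$.

This limit is nonincreasing in $x$ and tends to $\infty$ as $x\to-\infty$. As $x\to+\infty$, we have $\mathfrak s(x)\to-\infty$ because $\sum_j(1+|\mathfrak a_j|)^{-1}=\infty$, while the centered series in (1) tends to zero in probability. Thus the right side of (2) vanishes for large $x$. So (2) defines finite points $\mathfrak b_j$, and convergence of the counting functions gives convergence of the ordered points. The limit law does not depend on the subsequence. ∎

## 6. Proof of Theorem 3

Let $x_*=\phi(r)$ with $r=1/\theta_j$. Near $x_*$, the function $g(x)-M(r(x))$ is $O_\prec(n^{-1/2})$ and has bounded second derivative. Its first derivative is therefore $O_\prec(n^{-1/4})$. Apply (8) with parameter $r(x)$, and first-order perturbation theory at the simple eigenvalue $\theta_j$. This gives $\tilde\lambda_j-x_*\prec n^{-1/2}$ and
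$$1/r(\tilde\lambda_j)=\theta_j+\big\langle Ke_j,(g(x_*)-M(r))Ke_j\big\rangle+o_P(n^{-1/2}).$$
By case 2 of Lemma 6, it suffices to treat Gaussian noise.

In (9), $S_0$ is then bi-orthogonally invariant and independent of $P_x,P_y$. Let $1+\hat\theta_i$ be the squared singular values of $P_xP_y^T$. Without changing the law of the spectrum, we may replace $P_xP_y^T$ by $O_xDO_y^T$. Here $D=\operatorname{diag}(1+\hat\theta_i)^{1/2}$, and $O_x,O_y$ are Haar frames independent of everything else. This is the additive model of [BGN] with random spikes. We compute its two independent sources of fluctuation.

*The random spike.* First-order perturbation theory gives
$$\log\frac{1+\hat\theta_j}{1+\theta_j}=\big(|(X+A)^T\Sigma_x^{-1/2}e_j|^2-1\big)+\big(|(Y+B)^T\Sigma_y^{-1/2}f_j|^2-1\big)+O_P(1/n).$$
The first vector is Gaussian, with squared mean norm $\chi_x$ and covariance $(1-\chi_x)I/p$. Its squared norm has mean $1$ and variance $2(1-\chi_x^2)/p$. The second vector is analogous and independent. So $\sqrt n$ times the left side is asymptotically centered normal, with variance
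$$2a(1-\chi_x^2)+2b(1-\chi_y^2).\tag{14}$$

*The frames.* With $O=\operatorname{diag}(O_x,O_y)$, the outlier solves
$$\det\left[\begin{pmatrix}0&D^{-1}\\D^{-1}&0\end{pmatrix}-O^TG_0(x)O\right]=0.$$
By Lemma 1 and Haar concentration, $O^TG_0O=\operatorname{diag}(h_1,h_2)\otimes I_d+\varepsilon$ with $\varepsilon\prec n^{-1/2}$. As above, $\varepsilon$ may be evaluated at $x_*$.

Without $\varepsilon$, the matrix splits into $2\times2$ blocks, all uniformly invertible except the $j$th. Let $\varepsilon_{11},\varepsilon_{22},\varepsilon_{12}$ be the errors in that block. Eliminating the other blocks gives
$$\big((1+\hat\theta_j)^{-1/2}-\varepsilon_{12}\big)^2=(h_1+\varepsilon_{11})(h_2+\varepsilon_{22})+o_P(n^{-1/2}).$$
Since $h_1h_2=r(x)/(1+r(x))$, taking logarithms yields
$$\log\big(1+1/r(\tilde\lambda_j)\big)=\log(1+\hat\theta_j)+\frac{\varepsilon_{11}}{h_1}+\frac{\varepsilon_{22}}{h_2}+\frac{2\varepsilon_{12}}{\sqrt{h_1h_2}}+o_P(n^{-1/2}).\tag{15}$$

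Write the $j$th columns of $O_x,O_y$ as normalized Gaussian vectors in the singular bases of $S_0$. Given $S_0$, Lyapunov's theorem shows that the three error terms are asymptotically independent normals. Their conditional means are $O_\prec(1/n)$ by Lemma 1. Put
$$\alpha=\frac a{1+ar},\qquad\beta=\frac b{1+br},\qquad \mathcal I=-\frac{\phi(r)}{\phi'(r)}=\frac1n\sum_i\frac{x_*\lambda_i^0}{(x_*-\lambda_i^0)^2}+o_P(1).$$
By (10), their variances multiplied by $n$ are asymptotically
$$2(\alpha^2\mathcal I+\alpha-a),\qquad 2(\beta^2\mathcal I+\beta-b),\qquad 4\alpha\beta\mathcal I.$$
Logarithmic differentiation of $\phi$ gives $1+(\alpha+\beta)\mathcal I=(1+ar)(1+br)/Q(r)$. So these variances add up to
$$2\Big[\frac{a+b+2abr}{Q(r)}-a-b\Big].$$

Adding (14), the left side of (15) is asymptotically normal about $\log(1+\theta_j)$, with variance
$$\frac2n\Big[\frac{a+b+2abr}{Q(r)}-a\chi_x^2-b\chi_y^2\Big].$$
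The bracket is bounded away from zero because $0<Q(r)<1$ and $0\le\chi_x,\chi_y\le1$. Finally, the derivative of $\phi(1/\theta)$ with respect to $\log(1+\theta)$ is $(1+\theta)Q(1/\theta)$. The delta method gives the variance $\mathcal V$. ∎
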